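\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{problem}{Problem}
\newcommand{\mw}{\operatorname{mw}}

\begin{document}

\title{Frozen 1-factorisations in planar regular graphs\\ and the degree of cut ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{125mm}
{\bf Abstract.} We show that for every $r\ge 3$ there is a planar $r$-regular multigraph with several 1-factorisations, one of which shares no 1-factor with any other. Hence, even in the plane, recolouring a bounded number of colour classes at a time does not suffice to connect all 1-factorisations. By duality, the cut ideal of a planar graph on $3r$ vertices can require a generator of degree $r$. This disproves the conjecture of Sturmfels and Sullivant from 2008 that cut ideals of $K_5$-minor-free graphs are generated in degree at most four, and shows that no other constant will do. We also disprove their conjecture that a bound on this degree is inherited by minors. Finally, we refute two conjectures on the Markov width of binary graph models: the width is unbounded on planar graphs of treewidth three, and for planar graphs in general it can be exponential in the order.
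\end{minipage}
\end{center}

\section{Introduction}

The usual way to pass from one edge-colouring of a graph to another is the Kempe switch, which exchanges the two colours on a bichromatic path or cycle. When a spare colour is available, such switches are powerful enough to reach an optimal colouring, as Narboni~\cite{Na23} proved in answer to a question of Vizing. Without a spare colour the colourings may fall into many classes. These were counted for cubic graphs by belcastro and Haas~\cite{bH14}. Van Cleemput and Zamfirescu~\cite{VZ20} constructed infinitely many planar 5-regular graphs having a perfect 1-factorisation, that is, one in which any two 1-factors form a hamiltonian cycle. Such a 1-factorisation is a Kempe class by itself, and they conjectured that every 5-regular graph has at least two classes. One may hope to remove these obstructions by recolouring three, four, or some other fixed number of colours at once. For bipartite multigraphs, three colours suffice by a theorem of Asratian and Mirumian~\cite{AM91}; see also~\cite{As09} and, for an algebraic counterpart, \cite{YOT14}. Mori, Motomura, Ohsugi, and Tsuchiya~\cite{MMOT25} related this theorem to the toric ideal of the matching polytope and raised the question of a bound for arbitrary graphs. We shall see that there is none, even for planar graphs.

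A \emph{$1$-factorisation} of an $r$-regular multigraph is a partition of its edges into $r$ perfect matchings, or \emph{$1$-factors}. We do not distinguish between parallel edges. Thus a 1-factorisation is a multiset of $r$ perfect matchings of the underlying simple graph which covers each edge as often as its multiplicity prescribes. A \emph{$k$-switch} replaces at most $k$ of the 1-factors by others with the same union. Two 1-factorisations are \emph{$k$-equivalent} if a sequence of $k$-switches leads from one to the other; for $k=2$ this is Kempe equivalence. A 1-factorisation is \emph{frozen} if none of its 1-factors belongs to a different 1-factorisation.

The same question can be asked for cuts. A \emph{cut} of a connected graph $G$ is the set of edges joining some $X\subseteq V(G)$ to its complement; the empty cut is allowed. A \emph{fibre} consists of all multisets of cuts which have a given size and cover each edge a given number of times. Let $\mu(G)$ be the least $k$ such that any two members of a fibre are linked, within that fibre, by steps replacing at most $k$ cuts. By the fundamental theorem of Diaconis and Sturmfels~\cite{DiS98}, $\mu(G)$ is the largest degree of a minimal generator of the toric ideal of the cut polytope, known as the \emph{cut ideal} of $G$. Only the combinatorial definition will be used here. Sturmfels and Sullivant~\cite[Section~3]{SS08} computed $\mu$ for small graphs, finding for instance $\mu(K_4)=4$ and $\mu(K_5)=6$, and proposed the following.

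\bigskip
\noindent\textbf{Conjecture A (Sturmfels and Sullivant), 2008.} \emph{We have $\mu(G)\le 4$ if and only if $G$ has no $K_5$-minor.}

\medskip
\noindent\textbf{Conjecture B (Sturmfels and Sullivant), 2008.} \emph{For every $k$, the class of graphs $G$ with $\mu(G)\le k$ is closed under taking minors.}
\bigskip

\noindent Engstr\"om~\cite{En11} confirmed their companion conjecture that $\mu(G)\le2$ for graphs without a $K_4$-minor. Another companion conjecture states that cut polytopes of $K_5$-minor-free graphs are normal. It is tied to the Four Colour Theorem and to Seymour's conjecture on edge-colouring planar regular graphs; see Laso\'n and Micha{\l}ek~\cite{LM22} and Lee~\cite{Le26}.

Cut ideals include, as a special case, the binary graph models of algebraic statistics. For these the parameter is called the \emph{Markov width}; it is defined in Section~3. Develin and Sullivant~\cite{DeS03} conjectured that it is bounded in terms of the treewidth. Kr\'al', Norine, and Pangr\'ac~\cite{KNP10} proved that it is at most four precisely for graphs of treewidth at most two, and gave the lower bound $\Omega(n^{2-\varepsilon})$ for $K_n$. It has further been conjectured that the Markov width of planar graphs is bounded by an absolute constant; see~\cite{KNP10,EKS14}.

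In Section~2 we construct frozen 1-factorisations in planar multigraphs of every degree $r\ge3$. We obtain from them simple graphs with exponentially many $(r-1)$-equivalence classes, and we disprove Conjecture~A. Section~3 refutes both conjectures on the Markov width, as well as Conjecture~B. None of the proofs uses a computer.

\section{A counterexample to a conjecture of Sturmfels and Sullivant}

For $r\ge3$, the multigraph $R_r$ has two \emph{poles} $u,v$ and $r$ disjoint quadrilaterals $Q_i=a_ib_ic_id_i$, with indices taken modulo $r$. The edges $a_ib_i$ and $c_id_i$ have multiplicity $r-2$, while $b_ic_i$ and $d_ia_i$ have multiplicity one. The remaining edges, all of multiplicity one, are the \emph{polar} edges $ub_i$, $vd_i$ and the \emph{equatorial} edges $c_ia_{i+1}$. We refer to the polar and equatorial edges together as \emph{outer} edges. The multigraph is $r$-regular and has $4r+2$ vertices. Placing the quadrilaterals along the equator of a sphere shows that it is planar; see Figure~\ref{fig:ring}.

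\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=.95,v/.style={draw,circle,fill=white,inner sep=1.6pt}]
\node[v,label=above:$u$] (u) at (0,2.3) {};
\node[v,label=below:$v$] (v) at (0,-2.3) {};
\foreach \i/\x in {1/-3.6,2/0,3/3.6}{
 \node[v] (a\i) at (\x-.9,0) {};
 \node[v] (b\i) at (\x,.9) {};
 \node[v] (c\i) at (\x+.9,0) {};
 \node[v] (d\i) at (\x,-.9) {};
 \draw[line width=2.4pt] (a\i)--(b\i) (c\i)--(d\i);
 \draw (b\i)--(c\i) (d\i)--(a\i) (u)--(b\i) (v)--(d\i);}
\draw (c1)--(a2) (c2)--(a3);
\draw[dashed] (a1)--(-5.6,0) (c3)--(5.6,0);
\node at (-3.6,0) {$Q_{i-1}$};\node at (0,0) {$Q_i$};\node at (3.6,0) {$Q_{i+1}$};
\node at (-1.15,.3) {$a_i$};\node at (.35,1.1) {$b_i$};
\node at (1.15,.3) {$c_i$};\node at (.35,-1.1) {$d_i$};
\end{tikzpicture}
\end{center}
\caption{Three consecutive quadrilaterals of $R_r$. Thick edges have multiplicity $r-2$.}\label{fig:ring}
\end{figure}

\begin{lemma}\label{lem:types}
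For every perfect matching $M$ of $R_r$ there is an index $i$ such that the outer edges of $M$ are either
$$ub_i,\ c_ia_{i+1},\ vd_{i+1}\qquad\text{or}\qquad vd_i,\ c_ia_{i+1},\ ub_{i+1}.$$
\end{lemma}

\begin{proof}
Each vertex of a quadrilateral is incident with exactly one outer edge. Call $Q_j$ \emph{active} if $M$ contains an outer edge incident with it. The vertices of $Q_j$ not covered by outer edges of $M$ are matched within $Q_j$. So in an active quadrilateral the outer edges of $M$ cover either two adjacent vertices or all four. In both cases they include a polar edge and an equatorial edge.

The matching $M$ has exactly two polar edges, so at least one and at most two quadrilaterals are active. An active quadrilateral meets an equatorial edge $c_ia_{i+1}$ of $M$, and then both $Q_i$ and $Q_{i+1}$ are active. Each of these two meets just one polar edge of $M$, and hence just one equatorial edge of $M$. The statement follows.
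\end{proof}

We call $M$ \emph{falling} in the first case of Lemma~\ref{lem:types} and \emph{rising} in the second.

\begin{theorem}\label{thm:ring}
For every $r\ge3$ and every $k\in\{2,\dots,r-1\}$, the $1$-factorisations of the planar $r$-regular multigraph $R_r$ form exactly two $k$-equivalence classes. One of the classes consists of a single frozen $1$-factorisation.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:types}, every 1-factorisation can be written as $M_1,\dots,M_r$ with $c_ia_{i+1}\in M_i$. If $M_i$ is falling and $M_{i+1}$ is rising, then both contain $vd_{i+1}$. If $M_i$ is rising and $M_{i+1}$ is falling, then both contain $ub_{i+1}$. Polar edges have multiplicity one, so neither is possible. Hence all the 1-factors are falling or all are rising. Either choice covers every outer edge exactly once, and it remains to distribute the edges of each $Q_j$.

Suppose that all 1-factors are falling. Then $M_j$ must contain $d_ja_j$, and $M_{j-1}$ must contain $b_jc_j$. This exhausts both of these edges, so each of the other $r-2$ matchings contains $a_jb_j$ and $c_jd_j$. All multiplicities are met. Thus there is exactly one falling 1-factorisation. Its 1-factors lie in no rising 1-factorisation, so it is frozen.

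Now suppose that all 1-factors are rising. Then $M_j$ contains $a_jb_j$, and $M_{j-1}$ contains $c_jd_j$. The multiplicities are met precisely when one of the other $r-2$ matchings contains $b_jc_j$ and $d_ja_j$, and the remaining $r-3$ contain $a_jb_j$ and $c_jd_j$. Since $r\ge3$, rising 1-factorisations exist. They differ only in the choice of the exceptional matching in each quadrilateral, and this choice can be altered by a 2-switch. So they form one $k$-equivalence class.

Finally, a $k$-switch with $k<r$ leaves some 1-factor unchanged, and so cannot lead from one kind of 1-factorisation to the other.
\end{proof}

Any $r$ matchings that together cover every vertex $r$ times are perfect. Consequently, for the simple graph underlying $R_r$, the toric ideals of the matching polytope and of the perfect matching polytope each have a minimal generator of degree $r$.

\subsection{Marriage}

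Parallel edges are not responsible for this behaviour. To remove them we use the operation that Kotzig and Labelle~\cite{KL79} introduced for cubic graphs, and which was applied to higher degrees in~\cite{VZ20}. Let $G$ and $H$ be disjoint $r$-regular multigraphs, with $x\in V(G)$ and $y\in V(H)$. Their \emph{marriage} is obtained by deleting $x$ and $y$ and joining the $r$ loose edge ends in $G$ to those in $H$. If $G$ and $H$ are planar, the ends can be joined so as to preserve planarity. For Kempe classes of cubic graphs, the idea of the next lemma appears in~\cite{bH14}.

\begin{lemma}\label{lem:marriage}
If $G$ and $H$ have $p\ge1$ and $q\ge1$ $k$-equivalence classes, respectively, then their marriage has at least $pq$.
\end{lemma}

\begin{proof}
The order of $G-x$ is odd. Hence, in a 1-factorisation of the marriage, each of the $r$ 1-factors contains exactly one of the $r$ joining edges. Contracting either side therefore gives a 1-factorisation of $G$ and one of $H$. Every pair of 1-factorisations of $G$ and $H$ arises in this way, since their 1-factors can be paired along the joining edges. A $k$-switch in the marriage changes at most $k$ of the 1-factors in each of $G$ and $H$, so it preserves the pair of classes.
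\end{proof}

\begin{corollary}\label{cor:simple}
For every $r\ge3$ there are simple $r$-regular graphs whose number of $(r-1)$-equivalence classes grows exponentially with their order. For $r\le5$ they can be chosen planar. In particular, for every $m\ge1$ there is a simple planar $5$-regular graph on $220m+22$ vertices with at least $2^m$ classes under $4$-switches.
\end{corollary}

\begin{proof}
Marry $m$ copies of $R_r$ in succession. The result is planar, has $4rm+2$ vertices, and has at least $2^m$ classes by Theorem~\ref{thm:ring} and Lemma~\ref{lem:marriage}. Let $H$ be a simple $r$-regular graph with a 1-factorisation. We take the tetrahedron, the octahedron, or the icosahedron for $r=3,4,5$, and $K_{r,r}$ otherwise. Perform a marriage with a copy of $H$ at each of the $4rm+2$ vertices. The resulting graph is simple, has $(4rm+2)(|V(H)|-1)$ vertices, and by Lemma~\ref{lem:marriage} has at least $2^m$ classes.
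\end{proof}

\subsection{Duality}

Let $D_r$ be obtained from the prism over an $r$-gon by inserting a vertex into each of its $r$ lateral faces and joining it to the four corners of that face. This is a simple planar graph on $3r$ vertices. It is the dual of the simple graph underlying $R_r$: the quadrilaterals $Q_i$ correspond to the inserted vertices, and the $2r$ pentagonal faces at the poles correspond to the vertices of the prism. The passage from perfect matchings to cuts of the dual, used below, is standard; compare~\cite{Le26}.

\begin{theorem}\label{thm:cut}
For every $r\ge3$ we have $\mu(D_r)\ge r$. Hence Conjecture~A is false, and the cut ideals of planar graphs are not generated in any bounded degree.
\end{theorem}

\begin{proof}
Let $S$ be the simple graph underlying $R_r$. Identify each edge of $S$ with its dual edge in $D_r$. The cuts of $D_r$ are then exactly the edge sets having even degree at every vertex of $S$. Fix a perfect matching $M_0$ of $S$. The map $C\mapsto C\mathbin{\triangle}M_0$ is a bijection from the cuts of $D_r$ to the edge sets having odd degree at every vertex of $S$.

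Let $m(e)$ be the multiplicity of $e$ in $R_r$. Consider the fibre of all multisets of $r$ cuts that cover $e$ exactly $m(e)$ times if $e\notin M_0$, and exactly $r-m(e)$ times if $e\in M_0$. Under the bijection, its members become the multisets of $r$ odd-degree edge sets that cover each edge $e$ exactly $m(e)$ times. At any vertex, the $r$ degrees of these sets are odd and sum to $r$, so they all equal one. The members of the fibre thus correspond exactly to the 1-factorisations of $R_r$, and replacing at most $k$ cuts corresponds to a $k$-switch. By Theorem~\ref{thm:ring}, steps replacing fewer than $r$ cuts do not connect this fibre.
\end{proof}

Already $D_5$, on fifteen vertices, violates Conjecture~A. If the cut polytope of $G$ is normal, then $\mu(G)\le|E(G)|+1$ by~\cite[Theorem~13.14]{St96}. Under the normality conjecture, the linear growth in Theorem~\ref{thm:cut} is therefore best possible for planar graphs, up to a constant factor.

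\section{Markov width}

A \emph{labelling} of a connected graph $G$ is a map $V(G)\to\{0,1\}$, and a \emph{table} is a finite multiset of labellings. The \emph{marginals} of a table record, for each edge $xy$ and each $(\alpha,\beta)\in\{0,1\}^2$, the number of members with $x=\alpha$ and $y=\beta$. Here and below we write $x$ also for the label of the vertex $x$. The \emph{Markov width} $\mw(G)$ is the least $k$ such that any two tables with the same marginals are linked by steps which replace at most $k$ members and preserve the marginals.

Let $\widehat G$ arise from $G$ by adding a vertex adjacent to all others. Giving this vertex the label $0$ identifies the cuts of $\widehat G$ with the labellings of $G$, and the fibres with the sets of tables having given marginals. Therefore, as observed in~\cite{SS08},
\begin{equation}\label{eq:susp}
\mw(G)=\mu(\widehat G).
\end{equation}

We say that distinct labellings $\lambda_1,\dots,\lambda_N$ of a graph $H$ form a \emph{rigid} family if every table composed of them is the only table with its marginals.

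\begin{lemma}\label{lem:rigid}
On the path $t_0t_1\dots t_N$, let $\lambda_j(t_i)=1$ if and only if $i\ge j$, for $1\le j\le N$. This family is rigid. A rigid family remains rigid under each of the following operations:
\begin{enumerate}
\item[\rm(i)] adding an edge;
\item[\rm(ii)] attaching a pendant vertex which has label $0$ in every $\lambda_j$;
\item[\rm(iii)] adding a vertex $c$ adjacent to both ends of an edge $ab$, with label $a+b$ in every $\lambda_j$ or with label $a-b$ in every $\lambda_j$, provided that these values lie in $\{0,1\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
On the path, the marginals force every member to satisfy $0=t_0\le t_1\le\dots\le t_N=1$, and so to be one of the $\lambda_j$. The multiplicity of $\lambda_j$ is the number of members with $(t_{j-1},t_j)=(0,1)$. Operations (i) and (ii) clearly preserve rigidity. For (iii), the sum of $(c-a\mp b)^2$ over a table is determined by the marginals on the triangle $abc$. This sum is zero for tables composed of the $\lambda_j$. Hence $c=a\pm b$ holds in every member of any table with the same marginals.
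\end{proof}

Let $A$ be a matrix with $N$ columns. Call a non-zero vector $z\in\mathbb Z^N$ \emph{primitive for $A$} if $Az=0$ and $\sum_j z_j=0$, and if $0$ and $z$ are the only integer solutions of these equations whose $j$th entry lies between $0$ and $z_j$ for every $j$. The following lemma adapts the Lawrence lifting of a toric ideal~\cite[Chapter~7]{St96}.

\begin{lemma}\label{lem:double}
Let $\lambda_1,\dots,\lambda_N$ be a rigid family on $H$, let $y_1,\dots,y_m\in V(H)$ with $m\ge1$, and put $A_{ij}=\lambda_j(y_i)$. Let $G$ arise from $H$ by adding a vertex $g$ adjacent to $y_1,\dots,y_m$. If $z$ is primitive for $A$, then $\mw(G)\ge\sum_j|z_j|$.
\end{lemma}

\begin{proof}
Write $z=z^+-z^-$, where $z^+$ and $z^-$ are non-negative and have disjoint supports. Let $\mathcal T^+$ contain each $\lambda_j$ exactly $z_j^+$ times with $g=1$ and exactly $z_j^-$ times with $g=0$. Let $\mathcal T^-$ be obtained by complementing the label of $g$ in every member. The two tables agree on $H$. They have the same marginals on the edges $gy_i$, because $Az^+=Az^-$ and $\sum_jz^+_j=\sum_jz^-_j$.

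Consider any table with these marginals. By rigidity, its restriction to $H$ consists of $|z_j|$ copies of each $\lambda_j$. Suppose that $x_j$ of these copies have $g=1$. The marginals on the edges $gy_i$ give $Ax=Az^+$ and $\sum_jx_j=\sum_jz_j^+$. As $0\le x_j\le|z_j|$, the $j$th entry of $z^+-x$ lies between $0$ and $z_j$. Since $z$ is primitive, $x=z^+$ or $x=z^-$. So $\mathcal T^+$ and $\mathcal T^-$ are the only tables with these marginals. They have no member in common, and each has size $\sum_j|z_j|$.
\end{proof}

\subsection{Planar graphs}

We first show that the theorem of Kr\'al', Norine, and Pangr\'ac for treewidth two has no analogue for treewidth three.

\begin{theorem}\label{thm:tw}
For every even $N\ge2$ there is a planar graph on $2N+1$ vertices, of treewidth at most three, whose Markov width is at least $N$.
\end{theorem}

\begin{proof}
Start with the rigid family on the path $t_0\dots t_N$. For $1\le i\le N-1$, add the edge $t_{i-1}t_{i+1}$ and a vertex $y_i$ adjacent to its ends, with label $t_{i+1}-t_{i-1}$. By Lemma~\ref{lem:rigid}, the family is rigid on the resulting graph $H$.

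The triangles $t_{i-1}t_it_{i+1}$ form a strip which has all edges $t_{i-1}t_{i+1}$ on its boundary. So $H$ is outerplanar, and the graph $G$ of Lemma~\ref{lem:double} is planar and has treewidth at most three. We have $\lambda_j(y_i)=1$ exactly when $j\in\{i,i+1\}$. The equation $Az=0$ therefore reads $z_i+z_{i+1}=0$ for all $i$. As $N$ is even, the vector $(1,-1,\dots,1,-1)$ is primitive, and Lemma~\ref{lem:double} applies.
\end{proof}

In fact, every 0-1 matrix can be realised in the plane. A universality statement of this kind was proved for three-way tables by De Loera and Onn~\cite{DO06}. The step below in which two labels change places is a version of the familiar crossover gadget for planar circuits.

\begin{lemma}\label{lem:universal}
Let $A$ be a $0$-$1$ matrix with $N$ columns and $m\ge1$ rows, all non-zero. Suppose that the ones of each row lie within $\ell$ consecutive columns. Then there is a planar graph $G$ on at most $2N+m(3\ell+1)+2$ vertices such that $\mw(G)\ge\sum_j|z_j|$ for every $z$ that is primitive for $A$.
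\end{lemma}

\begin{proof}
Let $p_i$ and $q_i$ be the columns of the first and the last one in row $i$, and order the rows so that $p_1\le\dots\le p_m$. We build a plane graph $H$ with a rigid family, using only the operations of Lemma~\ref{lem:rigid}. Begin with the path $t_0\dots t_N$. On one side of it, attach to each edge $t_{j-1}t_j$ a vertex $e_j$ with label $t_j-t_{j-1}$. Then $\lambda_h(e_j)=1$ if and only if $h=j$.

Before row $i$ is processed, we have a list
$$y_1,\dots,y_{i-1},\ e_{p_i},\dots,e_N$$
of vertices that occur in this order on the outer face. Here $\lambda_h(y_{i'})=A_{i'h}$ for $i'<i$, and $e_j$ denotes a vertex whose label is $1$ in $\lambda_j$ only.

To process row $i$, attach a pendant vertex $s$ with label $0$ to $e_{q_i}$, and insert it into the list directly after $e_{q_i}$. We now move $s$ to the left. Let $j$ run from $q_i$ down to $p_i$. At the start of step $j$, the vertex $s$ directly follows $e_j$ in the list, and
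$$\lambda_h(s)=A_{ih}\ \text{ for } h>j,\qquad \lambda_h(s)=0\ \text{ for } h\le j.$$
In particular $e_j+s\le1$ in every $\lambda_h$. Draw the edge $e_js$ in the outer face, so that no listed vertex is cut off from that face; any parallel edges created are discarded at the end. Then add three vertices in the outer face:
\begin{itemize}
\item $c$, adjacent to $e_j$ and $s$, with label $e_j+s$;
\item $s'$, adjacent to $c$ and $e_j$, with label $c-e_j=s$;
\item $e'$, adjacent to $c$ and $s$, with label $c-s=e_j$.
\end{itemize}
The outer face now passes through $e_j,s',c,e',s$ in this order. In the list, replace the pair $(e_j,s)$ by $(s',e')$ if $A_{ij}=0$, and by $(c,e')$ if $A_{ij}=1$. Rename the two new entries $s$ and $e_j$. This re-establishes the condition on $s$ with $j-1$ in place of $j$.

After step $p_i$, the vertex $s$ precedes $e_{p_i}$ and satisfies $\lambda_h(s)=A_{ih}$ for all $h$. We call it $y_i$. If $i<m$, we drop the vertices $e_j$ with $j<p_{i+1}$ from the list and proceed to the next row.

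Each row adds at most $3\ell+1$ vertices to the initial $2N+1$. At the end, $y_1,\dots,y_m$ all lie on the outer face. So the graph $G$ of Lemma~\ref{lem:double} is planar and has the required properties.
\end{proof}

\begin{theorem}\label{thm:exp}
For every $k\ge1$ there is a planar graph on at most $45k+6$ vertices whose Markov width is at least $2^k$.
\end{theorem}

\begin{proof}
Let $A$ be the matrix of the $3k$ equations
$$\alpha_i+\beta_i=0,\qquad \beta_i+\gamma_i=0,\qquad \alpha_i+\gamma_i+\alpha_{i+1}=0\qquad(1\le i\le k)$$
in the $3k+2$ variables $\alpha_1,\beta_1,\gamma_1,\dots,\alpha_k,\beta_k,\gamma_k,\alpha_{k+1},\omega$. The column of $\omega$ is zero. The equations give $\beta_i=-\alpha_i$, $\gamma_i=\alpha_i$, and $\alpha_{i+1}=-2\alpha_i$. The requirement that all entries sum to zero then determines $\omega$. So the solution with $\alpha_1=1$ is primitive, and it has $|\alpha_{k+1}|=2^k$. Apply Lemma~\ref{lem:universal} with $\ell=4$.
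\end{proof}

The Markov width does not increase when a vertex is deleted or an edge is contracted~\cite{DeS03}. Every planar graph can be obtained from a sufficiently large square grid by these two operations. Hence the Markov width of square grids is unbounded as well.

\subsection{Deleting edges}

For the deletion of edges the situation is different. We need the following known fact, which is a case of the clique-sum theorem of~\cite{SS08}. We include the short proof.

\begin{lemma}\label{lem:glue}
If $G$ is the union of connected graphs $G_1$ and $G_2$ that share only an edge $xy$ and its ends, then $\mw(G)\le\max\{2,\mw(G_1),\mw(G_2)\}$.
\end{lemma}

\begin{proof}
A step on $G_1$ preserves the multiset of values of $(x,y)$ among the labellings it replaces. It therefore lifts to a step on $G$ of the same size which leaves the restriction to $G_2$ unchanged. The same holds with $G_1$ and $G_2$ interchanged. So we may assume that the two tables to be linked have the same restrictions to $G_1$ and to $G_2$. They are then linked by steps in which two labellings that agree on $x$ and $y$ exchange their restrictions to $G_2$.
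\end{proof}

\begin{theorem}\label{thm:minor}
There is a constant $K$ such that, for every $N\ge3$, some graph $G^+$ with $\mw(G^+)\le K$ has a connected spanning subgraph $G$ with $\mw(G)\ge N$. The same holds with $\mu$ in place of $\mw$, so Conjecture~B is false.
\end{theorem}

\begin{proof}
Let $x,y,o$ be vertices and let $\alpha,\beta\in\{0,1\}$. A \emph{guard} for the condition $(x,y)=(\alpha,\beta)$ with \emph{output} $o$ consists of two new vertices $p,q$, the triangle $pqo$, and the edges $px$ and $qy$. A labelling \emph{respects} the guard if
$$p+q+o=1,\qquad p=1\Rightarrow x\ne\alpha,\qquad q=1\Rightarrow y\ne\beta.$$
A labelling which respects the guard and satisfies the condition has $o=1$.

If all members of a table respect the guard, then on each of its five edges one prescribed pair of values does not occur. The marginals on these edges are therefore determined by the size of the table and the numbers of ones at $x,y,o,p$. Moreover, all members of any table with the same marginals respect the guard. Indeed, the two implications and the inequality $p+q+o\le1$ are forced by the missing pairs, and the total number of ones at $p,q,o$ forces equality.

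To construct $G$, take the path $t_0\dots t_N$ and a further vertex $g$. For each $i\in\{1,\dots,N-2\}$ and $\varepsilon\in\{0,1\}$, add a vertex $o_{i,\varepsilon}$ and two guards with this output, for the conditions
\begin{equation}\label{eq:cond}
(g,t_i)=(\varepsilon,1)\qquad\text{and}\qquad(g,t_{i+1})=(1-\varepsilon,0).
\end{equation}
Let $G^+$ arise from $G$ by adding all edges $gt_i$. It is obtained by successively gluing graphs on at most thirteen vertices along these edges. By Lemma~\ref{lem:glue}, $\mw(G^+)$ is bounded by a constant independent of $N$.

We consider tables whose restriction to the path contains each $\lambda_j$ of Lemma~\ref{lem:rigid} six times, and in which $3N$ members have $g=1$. Let $x_j$ be the number of copies of $\lambda_j$ with $g=1$, and put $h_i=x_1+\dots+x_i$. The two conditions in~\eqref{eq:cond} are mutually exclusive, and the number of members satisfying one of them is
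\begin{equation}\label{eq:count}
3N-3+(h_i+h_{i+1}-6i-3)\ \text{ if }\varepsilon=1,\qquad 3N-3-(h_i+h_{i+1}-6i-3)\ \text{ if }\varepsilon=0.
\end{equation}

\smallskip
\noindent\textbf{Claim.} \emph{There are two such tables $\mathcal T_0$ and $\mathcal T_1$ with the same marginals, in which all guards are respected, each $o_{i,\varepsilon}$ has label $1$ in exactly $3N-3$ members, and $\mathcal T_\delta$ satisfies $h_i=3i+(-1)^i\delta$ for $1\le i\le N-1$.}

\smallskip
\noindent\emph{Proof of the Claim.} The prescribed values of $h_i$, together with $h_0=0$ and $h_N=3N$, give $1\le x_j\le5$ for all $j$. Label the path and $g$ accordingly. Set $o_{i,\varepsilon}=1$ exactly in the members that satisfy one of the conditions in~\eqref{eq:cond}. By~\eqref{eq:count}, there are $3N-3$ of these in each table.

Now consider one of the two guards with output $o_{i,\varepsilon}$, where $p$ is the vertex adjacent to $g$. Each member with $o_{i,\varepsilon}=0$ must be given either $p=1$ or $q=1$, and at least one of these is permitted. For the first guard, $p=1$ is forced exactly in the members with $(g,t_i)=(1-\varepsilon,1)$, and both choices are permitted in the copies of $\lambda_{i+1}$ with $g=1-\varepsilon$. For the second guard, $p=1$ is forced exactly in the members with $(g,t_{i+1})=(\varepsilon,0)$, and both choices are permitted in the copies of $\lambda_{i+1}$ with $g=\varepsilon$.

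For either guard, the numbers of forced members in $\mathcal T_0$ and $\mathcal T_1$ differ by one. Since $1\le x_{i+1}\le5$, each table has a member in which both choices are permitted. We can thus make the number of ones at $p$ the same in both tables. All marginals then agree, which proves the Claim.

\smallskip
Let $\mathcal T$ be any table with these marginals. By Lemma~\ref{lem:rigid} it contains each $\lambda_j$ six times. It has $3N$ members with $g=1$, and it respects all guards. Hence both numbers in~\eqref{eq:count} are at most $3N-3$, which gives $h_i+h_{i+1}=6i+3$ for $1\le i\le N-2$. So there is an integer $\delta$ with $h_i=3i+(-1)^i\delta$ for $1\le i\le N-1$.

Any sequence of steps from $\mathcal T_0$ to $\mathcal T_1$ contains a step that changes $\delta$. This step changes every one of $x_1,\dots,x_N$, so it replaces at least $N$ members. Thus $\mw(G)\ge N$. The statement for $\mu$ follows from~\eqref{eq:susp}, since $\widehat G$ is a spanning subgraph of $\widehat{G^+}$.
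\end{proof}

We end with two questions that our constructions leave open. By Engstr\"om's theorem, $\mu\le2$ on graphs of treewidth two. By Theorem~\ref{thm:tw} and~\eqref{eq:susp}, $\mu$ is unbounded on graphs of treewidth four. Furthermore, the 5-regular graphs of Corollary~\ref{cor:simple} have edge-cuts of size four, in contrast with the 5-connected graphs constructed in~\cite{VZ20}.

\begin{problem}
Is $\mu(G)\le4$ for every graph $G$ of treewidth three? Are all $1$-factorisations of a planar $5$-connected $5$-regular graph $4$-equivalent?
\end{problem}

\end{document}
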